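# Factorial error bounds for the 1/d expansion of the periodic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic Anderson model with $U=\infty$ is studied on the hypercubic lattice of finite dimension $d$. For a local hybridization with $|V|\le T/100$, and for every bandwidth, f-level and chemical potential, the grand potential and the local Green's function have complete expansions in $1/d$. The error after $n$ terms is at most $(Cn\log^3(n+2)/d)^n$, with an absolute constant $C$. Optimal truncation is therefore accurate to $\exp(-cd/\log^3 d)$, and the factor $n^n$ in this uniform bound cannot be lowered. In the same range the exact effective cumulant is independent of momentum up to $O(d^{-1/2})$, uniformly in the Brillouin zone. Each fixed order in $V$ obeys the bound without logarithms, at every temperature and also for nearest neighbor hybridization.

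## I. INTRODUCTION

The cumulant expansion treats the local repulsion in the periodic Anderson model (PAM) exactly and uses the hybridization as the perturbation [1,2]. Foglio and Figueira [3] examined its diagrams for $d\to\infty$, extending Metzner's work on the Hubbard model [4]. They found that only fully two particle reducible embeddings survive, so that the f-electron Green's function is built from a local effective cumulant. Their argument concerns the leading order of each diagram. It does not bound the sum of the series or the error at finite $d$.

The same collapse of vertices [5,6] underlies dynamical mean field theory [7]. Corrections to that theory have been organized in powers of $1/d$ [8] and by dual fermions [9], without estimates of the remainder. A rigorous large $d$ limit is known for the dynamics of lattice bosons [10].

Bounds to all orders in $1/d$ are scarce even for classical systems. The expansion diverges for the exactly soluble spherical model [11]. For the self-avoiding walk, Hara and Slade proved that it is asymptotic [12], and Graham bounded its remainder by $C^n n!/d^n$ [13]. No published bound of this kind for interacting fermions is known to the author.

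Such a bound is derived here for the PAM, up to logarithms. There are two obstacles: the number of diagrams grows factorially, and the usual convergence proofs [14] need the $\ell^1$ norm of the propagator, which is not bounded uniformly in $d$. The derivation has three ingredients.

1. Every diagram has a $1/d$ expansion whose constants do not depend on its graph. This refines the central limit argument of Müller-Hartmann [6] by means of a theorem on disjoint spanning trees [15].
2. The series in $V$ converges uniformly in $d$. This auxiliary fact is obtained by an induction in the spirit of Asano and Ruelle [16]. Contractions of that kind were recently applied to fermions in Ref. [17].
3. Polynomial inequalities combine these two facts and remove the factorial number of diagrams. The idea is borrowed from the polynomial method for random matrices [18].

## II. MOMENTUM FLOWS ON THE HYPERCUBIC LATTICE

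All proofs use units with $\beta=1/T=1$, so the Matsubara frequencies are odd multiples of $\pi$. The letters $C,c$ denote positive absolute constants that may change from line to line.

Let $\Lambda$ be a periodic cube in dimension $d$. The conduction band is

$$E_{\mathbf k}=-2\sum_{a=1}^d\theta_a\cos k_a. \tag{2.1}$$

Unless otherwise stated, $\theta_a=\theta=t/\sqrt{2d}$ with $t>0$. For $\varepsilon=E_{\mathbf k}-\mu$ and $0<\tau<1$, the free propagator is

$$g(\tau,\varepsilon)=\frac{e^{-\tau\varepsilon}}{1+e^{-\varepsilon}}=\int_{-\infty}^{\infty}\frac{e^{is\varepsilon}\,ds}{2\sin\pi(\tau+is)}. \tag{2.2}$$

It is antiperiodic in $\tau$, with Matsubara transform $1/(\varepsilon-i\omega)$. Since $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$,

$$\int_0^1d\tau\int_{-\infty}^\infty\frac{ds}{|2\sin\pi(\tau+is)|}<\infty. \tag{2.3}$$

Let $\Gamma$ be a connected directed graph, with loops and multiple lines allowed. It is assumed *balanced*: as many lines enter each vertex as leave it. A *flow* assigns an angle $k_e$ to each line, with conservation modulo $2\pi$ at each vertex. The average over uniformly distributed flows is written $\mathbb E$. The angles on the lines outside any fixed spanning tree are independent and uniform.

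For $\Lambda\to\mathbb Z^d$, the sum per site over the positions of all vertices is an average over $d$ independent flows, one for each direction.

Two lines are *in series* if their angles agree in every flow. Label the series classes by $r$, and define

$$S(z)=\sqrt2\sum_r z_r\cos k_r,\qquad \Phi(z)=\mathbb E\,e^{iS(z)}.$$

Shifting all angles by $\pi$ preserves the flows, so $\Phi$ is even. If line $e$ carries the factor $\exp(is_eE_{\mathbf k_e})$, the lattice sum equals

$$\chi_d(z)=\Phi(z/\sqrt d)^d,\qquad z_r=t\sum_{e\in r}s_e. \tag{2.4}$$

Below, $|z|$ is the Euclidean norm and $z\cdot z=\sum_r z_r^2$.

**Lemma 1.** *There is an absolute constant $C_1$ with the following property. For every connected balanced $\Gamma$ there are functions $b_j(z)$, each equal to $e^{-z\cdot z/2}$ times a polynomial, such that*

$$\Big|\chi_d(z)-\sum_{j<n}b_j(z)d^{-j}\Big|\le(C_1n/d)^n \tag{2.5}$$

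*for all $n,d\ge1$ and all complex $z$ with $|\mathrm{Im}\,z|\le1$.*

The proof is in Appendix A. The first two coefficients are

$$b_0=e^{-z\cdot z/2},\qquad b_1=\frac{b_0}{16}\Big(8\sum_{\rm cuts}z_{r_1}z_{r_2}z_{r_3}z_{r_4}-\sum_rz_r^4\Big). \tag{2.6}$$

The first sum runs over the four-line cuts of the graph obtained by contracting all lines but one in each class. The term $b_0$ gives independent Gaussian energies to different classes, which is the collapse of vertices in reciprocal space.

## III. THE MODEL AND ITS CUMULANT SERIES

### A. Hamiltonian and observables

Write $X_{j\sigma}=|j,0\rangle\langle j,\sigma|$ for the Hubbard operator that removes an f-electron. In the grand canonical ensemble,

$$\mathcal H=\sum_{\mathbf k\sigma}(E_{\mathbf k}-\mu)C^\dagger_{\mathbf k\sigma}C_{\mathbf k\sigma}+(E_f-\mu)\sum_{j\sigma}X^\dagger_{j\sigma}X_{j\sigma}+\sum_{\mathbf k\sigma}V(\mathbf k)\big(X^\dagger_{\mathbf k\sigma}C_{\mathbf k\sigma}+{\rm h.c.}\big).$$

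The local model has $V(\mathbf k)=V$. The nearest neighbor (n.n.) model has $V(\mathbf k)=-VE_{\mathbf k}/t$, corresponding to an amplitude $V/\sqrt{2d}$ on each bond.

Applying Wick's theorem to the conduction electrons in the Dyson series gives

$$\frac Z{Z_0}=\mathcal Z(\Delta)=\big\langle \mathrm T\exp(X^\dagger\Delta X)\big\rangle_0,\qquad \Delta(\mathbf k,\omega)=\frac{V(\mathbf k)^2}{E_{\mathbf k}-\mu-i\omega}. \tag{3.1}$$

Here $Z_0$ and $\langle\cdot\rangle_0$ refer to $V=0$, and $X^\dagger\Delta X$ includes the sums over sites and spins and the two time integrals. The series (3.1) also defines $\mathcal Z$ for complex $V$ and $\theta_a$.

The quantities of interest, in the limit $\Lambda\to\mathbb Z^d$, are

$$\varphi=\frac{\log\mathcal Z}{|\Lambda|},\qquad G(\mathbf k,\omega)=-\frac{\partial\log\mathcal Z}{\partial\Delta_\sigma(\mathbf k,\omega)},\qquad M=\frac G{1+\Delta G}. \tag{3.2}$$

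Thus $-T\varphi$ is the change of the grand potential per site due to hybridization, and $G$ is the f-electron Green's function. The effective cumulant $M$ satisfies $G=M/(1-\Delta M)$. Equation (5.1) of Ref. [3] is this relation with $M$ independent of $\mathbf k$. Averages over the Brillouin zone are written $G_{\rm loc}$ and $M_{\rm loc}$.

### B. The total weight of the diagrams

By the linked cluster theorem [1,2], the coefficient of $V^{2m}$ in $\varphi$ is $1/m!$ times a signed sum over connected partitions of $2m$ operators into atomic cumulants. Each cumulant is a vertex, and each factor $\Delta$ is a directed line. The graph is balanced because the atoms conserve particle number.

For $G$ there are two additional external operators. The diagrams of $M$ are those of $G$ that stay connected when any one line is cut. The average over $\mathbf k$ is equivalent to closing the diagram with one more line, having $s_e=0$. The closed graph is again connected and balanced.

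Time ordered atomic moments are at most 1 in modulus, by Hölder's inequality for traces. A cumulant of $r$ operators is therefore bounded by the number of ordered partitions of $r$ objects, which is at most $r^r$. With $p\le2m+2$ operators in all, there are at most $p^p$ diagrams, and the product of cumulants in each is at most $p^p$.

Now insert Eq. (2.2) on each line. Every internal time belongs to exactly one line, so Eq. (2.3) bounds the time integrals and spin sums by $C^m$. For the local model, the coefficient of $V^{2m}$ in $\varphi$, $G_{\rm loc}$ or $M_{\rm loc}$ thus has the form

$$\sum_\Gamma\int\nu_\Gamma(ds)\,\chi_d(z(s)),\qquad\sum_\Gamma\|\nu_\Gamma\|\le e^{Cm\log(m+2)}\quad(m\ge1). \tag{3.3}$$

The complex measures $\nu_\Gamma$ do not depend on $d$, and $\|\cdot\|$ is the total variation. For the n.n. model, the operator $\prod_{e=1}^m(-t^{-2}\partial_{s_e}^2)$ acts on $\chi_d$ inside the integral.

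### C. Convergence uniform in the dimension

Regard $\Delta$ as a general operator on the space indexed by site, frequency and spin.

**Lemma 2.** *Let $A=300\,|\omega|^{1/2}\Delta|\omega|^{1/2}$. If the operator norm satisfies $\|A\|\le1$, the series $\mathcal Z$ converges absolutely. It is a product of $|\Lambda|$ factors, each analytic in $A$ and within distance $1/2$ of $1$.*

The proof is in Appendix B. Consider the local model in the complex domain

$$|V|<1/50,\qquad\sum_a|\mathrm{Im}\,\theta_a|\le1/2. \tag{3.4}$$

There $|E_{\mathbf k}-\mu-i\omega|\ge(1-1/\pi)|\omega|$, so $\|A\|\le1/4$. Lemma 2 gives $|\varphi|\le\log2$.

Next add to $A$ a multiple $\zeta$ of the projector on the mode $(\mathbf k,\omega,\sigma)$. Every minor of $A$ is affine in $\zeta$, and so is $\mathcal Z$, by Eq. (B1). Hence $\mathcal Z$ is multiplied by $1-\zeta G/(300|\omega|)$. This factor cannot vanish for $|\zeta|\le3/4$. It follows that

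$$|\varphi|\le1,\qquad|G|\le400|\omega|,\qquad|\Delta G|\le1/3,\qquad|M|\le600|\omega|. \tag{3.5}$$

Each Taylor coefficient in $V$ is a Riemann sum of a continuous function of the momenta, so it converges as $\Lambda\to\mathbb Z^d$. By Vitali's theorem the limits (3.2) exist, are analytic, and obey (3.5) in every dimension.

## IV. THE EXPANSION AT FINITE DIMENSION

Let $Q_d$ denote any of the dimensionless quantities

$$\varphi,\qquad G_{\rm loc}(\omega)/(\beta^2|\omega|),\qquad M_{\rm loc}(\omega)/(\beta^2|\omega|).$$

In the following statements $t$, $\mu$, $E_f$ and $\omega$ are arbitrary, and $C$ is independent of them.

**Theorem 1.** *For either hybridization model and any $T>0$, let $Q_d^{(m)}$ be the coefficient of $(\beta V)^{2m}$ in $Q_d$. There are numbers $Q_{m,j}$, independent of $d$, such that for all $m,n,d\ge1$,*

$$\Big|Q^{(m)}_d-\sum_{j<n}Q_{m,j}d^{-j}\Big|\le e^{Cm\log(m+2)}(C_1n/d)^n. \tag{4.1}$$

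The term $m=0$ is independent of $d$ and is denoted by $Q_{0,0}$, with $Q_{0,j}=0$ for $j\geq1$.

**Theorem 2.** *For the local model with $\beta|V|\le1/100$, the series $a_j=\sum_mQ_{m,j}(\beta V)^{2m}$ converge. For all $n,d\ge1$,*

$$\Big|Q_d-\sum_{j<n}a_jd^{-j}\Big|\le\Big(\frac{Cn\log^3(n+2)}d\Big)^n. \tag{4.2}$$

*For large $d$, truncation at $n=\lfloor cd/\log^3d\rfloor$ gives an error at most $e^{-n}$. Conversely, for $Q_d=\varphi$, fixed $\beta t$ and all sufficiently large $n$,*

$$\sup_{E_f=\mu\in\mathbb R,\;0\le\beta V\le1/100}|a_n|\ge(cn)^n. \tag{4.3}$$

**Theorem 3.** *For the local model with $\beta|V|\le1/100$, put $B=600\beta^2|\omega|$ and $\eta=\sqrt2\,\beta t/\sqrt d$. Then*

$$\sup_{\mathbf k}|M(\mathbf k,\omega)-M_{\rm loc}(\omega)|\le2Bd\eta^3. \tag{4.4}$$

*In real space, for a site $\mathbf x$ that is $r\ge1$ n.n. jumps from the origin,*

$$|M(\mathbf x,\omega)|\le B(r\eta)^{3r}. \tag{4.5}$$

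The coefficient $a_0$ is the sum of the collapsed diagrams of Ref. [3]. The coefficient $a_1$ is obtained by using $b_1$ of Eq. (2.6) in each diagram.

Theorem 1 follows directly from Lemma 1, but its prefactor cannot be summed over $m$. Lemma 2 gives a summable bound, but says nothing about the dependence on $d$. The main step, in Sec. IV B, interpolates between the two.

### A. A fixed order in the hybridization

For the local model, integrate (2.5) against the measures in (3.3). This gives (4.1).

For the n.n. model, apply Cauchy's inequality to the remainder in (2.5), on circles of radius $1/(tm)$ around each $s_e$. On these circles $|\mathrm{Im}\,z|\le1$. The derivatives cost a factor $(2m^2)^m$, which is absorbed in the prefactor. This proves Theorem 1. ∎

### B. The sum over all orders

**Lemma 3.** *Let $q\ge1$ be an integer. Suppose that a sequence $f(d)$ satisfies, for all $n,d\ge1$,*

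$$|f(d)|\le1,\qquad\Big|f(d)-\sum_{j<n}f_jd^{-j}\Big|\le e^q(C_1n/d)^n.$$

*Then, for all $n,d\ge1$,*

$$\Big|f(d)-\sum_{j<n}f_jd^{-j}\Big|\le\Big(\frac{C(q+n)^3}{n^2d}\Big)^n. \tag{4.6}$$

The proof is in Appendix C. The exponential $e^q$ has been replaced by a power of $q$.

Put $u=(50V)^2$ and write $Q_d/600=\sum_mf_m(d)u^m$. By (3.5) and Cauchy's inequality, $|f_m(d)|\le1$. By Theorem 1, Lemma 3 applies to $f_m$ with $q=q_m=\lceil Cm\log(m+2)\rceil$.

Set $x=m/n$. Since $\log(m+2)\le(1+x)\log(n+2)$,

$$q_m+n\le Cn(1+x)^2\log(n+2).$$

Also $(1+x)^{6n}\le C^n2^{m}$, because $2^{-x}(1+x)^6$ is bounded. Denoting the expansion coefficients of $f_m$ by $f_{m,j}$, one obtains

$$\Big|f_m(d)-\sum_{j<n}f_{m,j}d^{-j}\Big|\le2^m\Big(\frac{Cn\log^3(n+2)}d\Big)^n. \tag{4.7}$$

Multiplying by $d^n$ and letting $d\to\infty$ gives

$$|f_{m,n}|\le2^m\big(Cn\log^3(n+2)\big)^n\qquad(n\ge1), \tag{4.8}$$

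while $|f_{m,0}|\le1$. For $|V|\le1/100$ one has $|u|\le1/4$, so (4.7) and (4.8) can be summed over $m$. This proves the convergence of each $a_j$ and Eq. (4.2). The stated choice of $n$ makes the bracket in (4.2) at most $1/e$. ∎

### C. The factorial growth is necessary

Take $E_f=\mu$. The atomic propagator is then $(2/3)/(-i\omega)$, and the coefficient of $V^2$ in $\varphi$ is the Brillouin zone average of

$$\frac43\,\frac{\tanh(\varepsilon/2)}{2\varepsilon}=\frac2{3\pi}\int ds\;e^{is\varepsilon}\log\coth\frac{\pi|s|}2.$$

The graph is a single loop, with $\Phi(z)=J_0(\sqrt2z)$. The coefficient of $V^2d^{-n}$ is therefore

$$\alpha_n(\mu)=\frac2{3\pi}\int ds\;e^{-is\mu}\,b_n(ts)\log\coth\frac{\pi|s|}2.$$

Here $b_n(z)=e^{-z^2/2}p_n(z)$. The expansion $\log J_0(\sqrt2z)=-z^2/2-z^4/16-\cdots$ shows that $p_n$ is a real polynomial of degree $4n$, with leading coefficient $(-1/16)^n/n!$.

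Chebyshev's extremal inequality [19] gives

$$\max_{[\sqrt n,\,2\sqrt n]}|p_n|\ge\frac{2(\sqrt n/4)^{4n}}{16^nn!}\ge(cn)^n.$$

By Markov's inequality, $p_n$ keeps its sign and at least half of this maximum on a subinterval of length $n^{-3/2}/64$. On that subinterval $e^{-z^2/2}\ge e^{-2n}$ and $\log\coth(\pi z/2t)\ge2e^{-2\pi\sqrt n/t}$.

Take a triangular function of $s$, of height 1, with $ts$ ranging over that subinterval. It is the Fourier transform of a measure in $\mu$ of total variation 1, namely a modulated Fejér kernel. Integrating $\alpha_n$ against this measure gives $\sup_\mu|\alpha_n|\ge(cn)^n$ for large $n$.

It remains to pass from $\alpha_n$ to $a_n$. By (4.8), for large $n$ the terms with $m>n^2$ contribute at most 1 to $a_n$ on $0\le u\le1/4$. The other terms form a polynomial in $u$ of degree at most $n^2$, with linear coefficient $\alpha_n/2500$. Markov's inequality gives

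$$|\alpha_n|/2500\le8n^4\Big(1+\max_{0\le u\le1/4}|a_n|\Big).$$

This proves (4.3) and completes Theorem 2. ∎

### D. Locality of the effective cumulant

Let the $\theta_a$ be independent variables. In real space, a line with displacement $\mathbf y$ contains only monomials of degree at least $|y_a|$ in $\theta_a$.

Consider a diagram of $M(\mathbf x,\omega)$. Along direction $a$, there are $|x_a|$ planes between consecutive lattice layers that separate its two external vertices. By particle conservation, each plane is crossed by an odd number of lines. By irreducibility, that number is not one. Every monomial in the diagram thus has degree at least $3|x_a|$ in $\theta_a$.

The series in $V$ converges locally uniformly in the connected domain (3.4). Consequently the exact $M(\mathbf x,\omega)$ vanishes at $\theta_a=0$ to order at least $3|x_a|$, whatever the other variables are.

For each $a$ with $x_a\ne0$, let $\theta_a$ range over the disc of radius $\rho_a=|x_a|/(2r)$. These radii sum to $1/2$, so $|M|\le B$ there. Apply the Schwarz lemma in each variable with $\theta<\rho_a$, and keep the other variables at the real value $\theta$. Since $\eta=2\theta$,

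$$|M(\mathbf x,\omega)|\le B\prod_{a:\,x_a\neq0}\min(1,\theta/\rho_a)^{3|x_a|}\le B(r\eta)^{3r}.$$

Now let $\mathbf k$ and $\mathbf k'$ differ only in component $a$. The difference $M(\mathbf k)-M(\mathbf k')$ involves only Fourier coefficients with $x_a\ne0$, so it vanishes to third order at $\theta_a=0$. It is bounded by $2B$ for $|\theta_a|\le1/2$ and for all real $\theta_a$. At $\theta_a=\theta$ it is therefore at most $2B\eta^3$.

Changing the $d$ components one at a time and averaging over $\mathbf k'$ gives (4.4). This proves Theorem 3. ∎

## V. SUMMARY AND CONCLUSIONS

For local hybridization and $T\ge100|V|$, the collapsed series of Ref. [3] converges and is the first term of a complete expansion in $1/d$. That expansion determines the finite-dimensional model up to an error $\exp(-cd/\log^3d)$. By Eq. (4.3), no bound with $(n!)^\gamma$ and $\gamma<1$ can hold uniformly in the parameters. The perturbative power counting for the nonlocal part of the effective cumulant is also valid as a bound on the exact quantity.

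Apart from Eq. (4.3), the proofs use only three properties of an atom: it has at most four states, $\|X_{j\sigma}\|\le1$, and it conserves the number of electrons of each spin. The upper bounds therefore hold for every finite $U$ with the same constants, when $X_{j\sigma}$ is replaced by the f-electron annihilation operator.

Several questions remain open. For n.n. hybridization only Theorem 1 is proved, because $\|A\|$ grows with $d$. The sum over all orders is not controlled at low temperature. The logarithms in (4.2) come from the count (3.3) and may be removable. Neither Borel summability nor divergence at each fixed set of parameters is claimed.

## APPENDIX A: PROOF OF LEMMA 1

*Reduction of the graph.* Choose one representative line in each series class. The other lines contain no cycle, since a flow around such a cycle would vanish on all representatives without vanishing identically. Contract those other lines. The flows of the resulting graph are exactly the restrictions of the original flows, and the graph is still connected and balanced.

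Every cut has equally many lines in its two directions. A two-line cut would put two representatives in series. Hence every cut has at least four lines.

The theorem of Nash-Williams and Tutte [15] states that a $2h$-edge-connected multigraph has $h$ edge-disjoint spanning trees. Take two of them, both empty if there is only one vertex. Divide the lines into those of the first tree and all the rest. Each of these two families avoids a spanning tree, so *within each family the angles are independent and uniform*.

*Moments.* Balance implies that adding a common angle to all lines preserves the distribution of flows. This gives $\mathbb Ee^{ik_r}=\mathbb Ee^{i(k_r+k_{r'})}=0$. For $r\ne r'$, the character $e^{i(k_r-k_{r'})}$ is nontrivial and also has mean zero. Thus $\mathbb ES(z)^2=z\cdot z$.

For real $y$, apply the Cauchy–Schwarz inequality to the two families and use $I_0(x)\le e^{x^2/4}$. This gives

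$$\mathbb Ee^{S(y)}\le e^{|y|^2},\qquad\text{hence}\qquad|\Phi(z)|\le e^{|\mathrm{Im}\,z|^2}. \tag{A1}$$

For real $x$, let $Y=\sum_rx_re^{ik_r}$. Then $\mathbb E|Y|^2=|x|^2$. A sum with independent phases has fourth moment at most twice its squared variance, so Minkowski's inequality gives $\mathbb E|Y|^4\le8|x|^4$. By the Paley–Zygmund inequality, $|Y|^2\ge|x|^2/2$ with probability at least $1/32$.

Averaging over the common shift gives $\Phi(x)=\mathbb EJ_0(\sqrt2|Y|)$. Since $\sup_{v\ge1/8}|J_0(v)|<1$, there is an absolute $\gamma>0$ with

$$|\Phi(x)|\le1-2\gamma\qquad\text{for real }|x|\ge1/8. \tag{A2}$$

*Analyticity in $1/d$.* The case $z=0$ is trivial. Fix $z\ne0$ with $|\mathrm{Im}\,z|\le1$, and put $\sigma=|z|^2$. The function $\psi(w)=\Phi(\sqrt w\,z)$ is entire and satisfies $|\psi(w)|\le e^{|w|\sigma}$. Its $j$th Taylor coefficient is therefore at most $e\sigma^j$. For $|w|\sigma\le1/16$ it follows that

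$$\big|\log\psi(w)+w\,z\cdot z/2\big|\le4|w|^2\sigma^2.$$

So $\chi(w)=\exp[w^{-1}\log\psi(w)]$ is analytic for $|w|\le1/(16\sigma)$, and equals $\chi_d$ at any point $w=1/d$ of this disc. Since $\mathrm{Re}(z\cdot z)\ge\sigma-2$, it obeys $|\chi(w)|\le e^{1-\sigma/4}$.

Define $b_j$ as its Taylor coefficients. They have the form stated in the lemma, and

$$|b_j|\le e^{1-\sigma/4}(16\sigma)^j. \tag{A3}$$

*The remainder.* If $\sigma\le d/32$, the remainder in (2.5) is at most $2e^{1-\sigma/4}(16\sigma/d)^n$. This is at most $(Cn/d)^n$, because $e^{-\sigma/4}\sigma^n\le(4n/e)^n$.

If $\sigma>d/32$, Eq. (A3) gives

$$\sum_{j<n}|b_j|d^{-j}\le2e^{1-\sigma/4}(32\sigma/d)^n\le(Cn/d)^n,$$

and it remains to bound $\chi_d$ itself. Write $z/\sqrt d=x+iy$. For $d\ge64$ one has $|x|\ge1/8$ and $|y|^2\le1/d$. By (A1) and $\mathbb Ee^{-S(y)}\ge1$,

$$|\Phi(x+iy)-\Phi(x)|\le\mathbb E|e^{-S(y)}-1|\le(e^{4/d}-1)^{1/2}.$$

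Together with (A2), this gives $|\chi_d|\le(1-\gamma)^d$ once $d$ exceeds an absolute constant. For all $d$, Eq. (A1) gives $|\chi_d|\le e$. Hence $|\chi_d|\le Ce^{-\gamma d}\le(Cn/d)^n$. ∎

*The coefficient $b_1$.* The fourth cumulant of $S(x)$ gives $b_1/b_0=(\mathbb E|Y|^4-2|x|^4)/16$. A character $\exp(i\sum_rn_rk_r)$ has nonzero mean exactly when $n_r$ is the difference, across line $r$, of an integer function on the vertices. If $n\neq0$ and $\sum_r|n_r|\le4$, it must be a single four-line cut. Each such cut occurs eight times in $\mathbb E|Y|^4$. The terms with $n=0$ give $2|x|^4-\sum_rx_r^4$. This yields (2.6).

## APPENDIX B: PROOF OF LEMMA 2

*Expansion in minors.* Expand (3.1) in Matsubara modes, using Parseval's identity at each order. Antisymmetry and the independence of the atoms give

$$\mathcal Z=\sum_{\{I_j,J_j\}}\det A[I,J]\prod_{j\in\Lambda}W(I_j,J_j). \tag{B1}$$

Here $I_j$ and $J_j$ are finite sets of frequency and spin labels at site $j$, of equal size and listed in a fixed order. The lists $I,J$ are their concatenations. For sets of size $m$,

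$$W(I_j,J_j)=300^{-m}\,\big\langle\mathrm T\,X^\dagger_{i_1}X_{l_1}\cdots X^\dagger_{i_m}X_{l_m}\big\rangle_0\prod|\omega|^{-1/2},$$

where $I_j=\{i_b\}$, $J_j=\{l_b\}$, and the product is over all $2m$ frequencies. In particular $W(\emptyset,\emptyset)=1$.

*The atomic weights.* It will first be shown that, for a single site,

$$\sum_{m\ge1}\ \sum_{|I_j|=|J_j|=m}|W(I_j,J_j)|<1/2. \tag{B2}$$

Shift the atomic Hamiltonian $H_a$ so that its lowest eigenvalue is zero. Its partition function is then at least 1.

Fix the spins and one of the $(2m)!$ time orderings. Let $O_b$ be the operators in that order and $\nu_b$ their signed frequencies. Put $\Omega_0=0$ and $\Omega_b=\nu_1+\cdots+\nu_b$. The ordered integral of the trace is a convolution in the time differences, and Laplace inversion expresses it as

$$\int\frac{dy}{2\pi}\,e^{1+iy}\,\mathrm{Tr}\big[R(y-\Omega_0)O_1R(y-\Omega_1)\cdots O_{2m}R(y-\Omega_{2m})\big].$$

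Here $R(y)=(1+iy+H_a)^{-1}$, and $\|R(y)\|\le h(y)=(1+y^2)^{-1/2}$.

The sum over all orderings vanishes unless $\Omega_{2m}=0$, so only that case is needed. The first and last resolvents then give $h(y)^2$, whose integral is $\pi$. By Hölder's inequality, for every real $y$,

$$\sum_\nu|\nu|^{-1/2}h(y-\nu)\le\Big(\sum_\nu\nu^{-2}\Big)^{1/4}\Big(1+\frac1{2\pi}\int h^{4/3}\Big)^{3/4}<\kappa:=\frac43,$$

using $\sum_\nu\nu^{-2}=1/4$ and $\int h^{4/3}\le8$.

Drop the factor $|\nu_{2m}|^{-1/2}\le1$, and sum successively over $\nu_{2m-1},\ldots,\nu_1$. With at most four atomic states, the result is at most $2e\kappa^{2m-1}$.

There are $4^m$ spin choices. The orderings, together with the passage from lists to sets, contribute $(2m)!/(m!)^2\le4^m$. The left side of (B2) is therefore at most

$$\frac{2e}\kappa\sum_{m\ge1}\Big(\frac{16\kappa^2}{300}\Big)^m<0.43.$$

Minors of a contraction have modulus at most 1, so (B1) converges absolutely and uniformly for $\|A\|\le1$.

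*Adding one site.* Let $\mathcal Z_D(A)$ be the sum (B1) restricted to a set $D$ of sites, with $\mathcal Z_\emptyset=1$. Assume inductively that $\mathcal Z_D$ is nonzero for *every* contraction. Add a site $j$, and fix label sets $I_j,J_j$ of size $m\ge1$. Let $F(I_j,J_j)$ be the coefficient of $W(I_j,J_j)$ in $\mathcal Z_{D\cup\{j\}}$.

Restrict $A$ to the rows in $I_j$ and $D$, and the columns in $J_j$ and $D$. This is a contraction, with blocks $A_{11},A_{12},A_{21},A_{22}$, where $A_{11}$ is $m\times m$. For $|\zeta|<1$ define

$$A'=A_{22}-\zeta A_{21}(1+\zeta A_{11})^{-1}A_{12}.$$

The operator $A'$ is also a contraction. Given a vector $v$, put $v_1=-\zeta(1+\zeta A_{11})^{-1}A_{12}v$. The block matrix maps $(v_1,v)$ to a pair $(v_2,A'v)$ with $v_1=-\zeta v_2$. Thus

$$|v_2|^2+|A'v|^2\le|v_1|^2+|v|^2\le|v_2|^2+|v|^2.$$

For $P\subset\{1,\ldots,m\}$, let $I_P,J_P$ be the corresponding sublists of $I_j,J_j$. The Schur complement formula, applied to each minor in (B1), gives

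$$\sum_P\zeta^{|P|}F(I_P,J_P)=\det(1+\zeta A_{11})\,\mathcal Z_D(A').$$

By the induction hypothesis, this polynomial has no zero in the open unit disc. Its coefficient of $\zeta^m$ is therefore no larger in modulus than its constant term:

$$|F(I_j,J_j)|\le|\mathcal Z_D(A)|.$$

Equation (B2) now gives $|\mathcal Z_{D\cup\{j\}}/\mathcal Z_D-1|<1/2$. This closes the induction, and these ratios are the required factors. ∎

## APPENDIX C: PROOF OF LEMMA 3

The first step is a weighted substitute for the interpolation from the points $1/d$ used in Ref. [18]. Only Bernstein's derivative and growth inequalities [19] are needed.

Put $N=q+n$, $K=\max(22,eC_1)$ and $\delta=1/(KN)$. Define $P(w)=\sum_{j<N}f_jw^j$. For integers $d\ge KN$,

$$|f(d)-P(1/d)|\le(KN/d)^N\le1, \tag{C1}$$

so $|P(1/d)|\le2$.

*A bound on an interval.* Let $F(w)=P(w)(1-w/\delta)^N$, of degree less than $2N$. Let $\|F\|$ be its maximum modulus on $[0,\delta]$, attained at $w_*$. One may assume $F\not\equiv0$.

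On $[0,\delta/2]$ one has $|P|\le2^N\|F\|$. The growth inequality then gives

$$|P|\le(3+\sqrt8)^N2^N\|F\|\le12^N\|F\|\qquad\text{on }[0,\delta].$$

Hence $w_*\le12\delta/13$.

If $w_*=0$, continuity gives $\|F\|\le2$. Otherwise take $d=\lceil1/w_*\rceil\ge KN$. The point $1/d$ lies in $[w_*/2,w_*]$, within $w_*^2$ of $w_*$. The derivative inequality

$$|F'(w)|\le\frac{2N\|F\|}{\sqrt{w(\delta-w)}}$$

yields $\|F\|\le2+11N\delta\|F\|$. Since $N\delta\le1/22$, it follows that $\|F\|\le4$.

*A bound on a disc.* Put

$$\rho=\frac{\delta n^2}{2N^2}=\frac{n^2}{2KN^3}.$$

With $w=\delta\sin^2(\phi/2)$, the function $F$ is a trigonometric polynomial in $\phi$ of degree less than $2N$. Hence $|F|\le4e^{2N|\mathrm{Im}\,\phi|}$.

For $|w|\le\rho$ one can choose $|\phi|\le\pi\sqrt{\rho/\delta}$, so $|F|\le4e^{5n}$. On the same disc, $|1-w/\delta|^{-N}\le e^{n^2/N}\le e^n$. Therefore $|P|\le4e^{6n}$ there, and

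$$|f_j|\le4e^{6n}\rho^{-j}\qquad(j<N). \tag{C2}$$

*The remainder.* If $\rho d\ge2$, then $d\ge KN$, and the error in (C1) is at most $(\rho d)^{-n}$. By (C2), the terms of $P(1/d)$ with $j\ge n$ sum to at most $8e^{6n}(\rho d)^{-n}$.

If $\rho d<2$, use $|f(d)|\le1$ and bound the terms with $j<n$ by (C2).

In both cases

$$\Big|f(d)-\sum_{j<n}f_jd^{-j}\Big|\le(1+8e^{6n})\Big(\frac2{\rho d}\Big)^n,$$

which implies (4.6). ∎
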